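\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\FPdim}{\operatorname{FPdim}}

\title[Subcategories of an equivariantization]{A direct proof of the
parameterization of equivariant fusion subcategories}
\author{Claude}
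\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galindo--Jones and Levin describing the
fusion subcategories of an equivariantization. The proof uses induced objects
and the conjugation action of the group on Hom spaces. It needs neither
de-equivariantization nor a description of the simple equivariant objects. As an
application, we extend the theorem to non-semisimple tensor categories in any
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group $G$ acts on a fusion category $\cC$, the equivariant objects
form a second fusion category $\cC^G$. This construction is one of the main
tools in the structure theory of fusion categories, see \cite{DGNO},
\cite{EGNO}. Galindo and Jones \cite[Theorem 4.8]{GJ} showed that the fusion
subcategories of $\cC^G$ correspond to triples $(\cE,H,\eta)$ made of an
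invariant fusion subcategory of $\cC$, a normal subgroup of $G$, and an
equivariant trivialization of the action of $H$ on $\cE$. The purpose of this
note is to derive this result directly from the definitions
(Theorem \ref{thm:main}).

For twisted quantum doubles of finite groups, the classification is due to
Naidu, Nikshych and Witherspoon \cite{NNW}, and Arreola and Gelaki have recently
carried that case over to finite group schemes \cite{AG}. We know of two written
treatments of a general equivariantization. Burciu \cite{Bu} presents a
parameterization by triples in which $\eta$ is replaced by a system of scalars,
and attributes it to a forthcoming paper. His argument relies on the description
of the simple objects of $\cC^G$ by projective representations of stabilizers
\cite{BN}. The argument of \cite{GJ} builds an action of $G/H$ on $\cC^H$ and
uses the equivalence $(\cC^H)^{G/H}\cong\cC^G$, the theorem of \cite{DGNO} that
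de-equivariantization inverts equivariantization, a transversality criterion for
free module functors, and a correspondence between \'etale algebras. According
to \cite{GJ}, Alex Levin had found the same theorem and lectured on it in 2017.
We have not seen his proof.

Our proof uses none of these tools. It rests on one observation. For equivariant
objects $X$ and $Y$, the space $[X,Y]$ of \emph{all} morphisms between the
underlying objects is a representation of $G$, and there are equivariant
morphisms
\[
[X,Y]\hookrightarrow Y\otimes X^*, \qquad [X,Y]\otimes X\to Y .
\]
Suppose that a fusion subcategory $\cD$ meets $\Rep(G)$ in $\Rep(G/H)$. The first
morphism shows that, on objects of $\cD$, the structure maps indexed by $H$
commute with all morphisms of $\cC$. They therefore already form the
trivialization $\eta$. The second morphism shows that $\cD$ contains every
equivariant object on which $H$ acts by $\eta$. The usual formula for an induced
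representation then shows that every triple occurs.

The individual ingredients are standard, and our contribution is to show that
they suffice. The enrichment of $\cC^G$ over $\Rep(G)$ is explained, for example,
in \cite[Section 28.4]{RW}, and induced objects appear in \cite[Section 2]{BN}.
Our notation for graded morphisms is the Grothendieck construction of the action,
compare \cite{FW}. We attach $\cE$ and $H$ to $\cD$ exactly as in \cite{Bu} and
\cite{GJ}. For quantum doubles, the idea of cutting out a subcategory by
prescribing the action of $H$ is already in \cite{NNW}.

The plan of the note is the following. Sections \ref{sec:prelim} and
\ref{sec:graded} fix definitions and notation. Section \ref{sec:main} contains
the proof of the theorem, followed by the dimension formula and the description
of inclusions. In Section \ref{sec:tensor}, which is not needed for the main
result, we remove the assumptions of semisimplicity and characteristic zero.

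\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:tensor}, $\cC$ is a fusion category over an algebraically
closed field of characteristic zero. Our general reference is \cite{EGNO}. A
\textit{fusion subcategory} is a full replete subcategory that contains $\one$
and is closed under direct sums, direct summands and tensor products. Such a
subcategory is also closed under duals \cite[Appendix F]{DGNO}.

Let $G$ be a finite group with identity $e$. An \textit{action} of $G$ on $\cC$
consists of linear monoidal autoequivalences $g_*$, with structure isomorphisms
\[
\beta_g^{x,y}\colon g_*(x\otimes y)\to g_*(x)\otimes g_*(y),
\qquad \epsilon_g\colon g_*(\one)\to\one,
\]
and monoidal natural isomorphisms $\mu_{g,k}\colon g_*k_*\to(gk)_*$ such that
\begin{equation}\label{eq:mu}
\mu^x_{gk,l}\circ\mu^{l_*(x)}_{g,k}=\mu^x_{g,kl}\circ g_*(\mu^x_{k,l}).
\end{equation}
We make the usual normalization that $e_*$, $\mu_{e,g}$ and $\mu_{g,e}$ are
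identities.

An object of the \textit{equivariantization} $\cC^G$ is a pair $X=(x,\rho)$,
where $x\in\cC$ is the \textit{underlying object} and the isomorphisms
$\rho_g\colon g_*(x)\to x$ satisfy
$\rho_g\circ g_*(\rho_k)=\rho_{gk}\circ\mu^x_{g,k}$. A morphism from $X$ to
$Y=(y,\sigma)$ is a morphism $f\colon x\to y$ with
$f\circ\rho_g=\sigma_g\circ g_*(f)$ for all $g$. The category $\cC^G$ is a fusion
category with unit $(\one,\epsilon)$, in which $X\otimes Y$ is $x\otimes y$ with
the structure $(\rho_g\otimes\sigma_g)\circ\beta^{x,y}_g$. Kernels, cokernels and
duals are computed on underlying objects.

We regard $\Rep(G)$ as a fusion subcategory of $\cC^G$ by identifying a
representation $V$ with $(V\otimes\one,\,g\otimes\epsilon_g)$. Then
$V\otimes X=(V\otimes x,\,g\otimes\rho_g)$. We will use the following classical
fact, which goes back to Burnside.

\begin{lemma}\label{lem:rep}
Any fusion subcategory $\cR\le\Rep(G)$ equals $\Rep(G/H)$ for a unique normal
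subgroup $H\le G$.
\end{lemma}

\begin{proof}
The only candidate for $H$ is the common kernel of the representations in $\cR$.
Their matrix coefficients span a unital subalgebra of $\Fun(G/H)$ that separates
points, so they span $\Fun(G/H)$. The coefficients of $V$ span a quotient
representation of $V^{\oplus\dim V}$. Hence $\cR$ contains the regular
representation of $G/H$, and every representation of $G/H$ embeds in a multiple
of that one.
\end{proof}

\section{Graded Morphisms}\label{sec:graded}

The following notation absorbs the isomorphisms $\mu$ and lets us compute with
equivariant objects as with ordinary representations.

A \textit{morphism of degree $g$} from $x$ to $y$ is a morphism $g_*(x)\to y$ in
$\cC$. If $u$ goes from $x$ to $y$ and has degree $k$, and $v$ goes from $y$ to
$z$ and has degree $g$, their \textit{product} is the morphism of degree $gk$
\begin{equation}\label{eq:product}
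vu:=v\circ g_*(u)\circ(\mu^x_{g,k})^{-1}.
\end{equation}
Juxtaposition will always mean this product, and $\circ$ will mean composition in
$\cC$. The two agree in degree $e$. The product is associative by \eqref{eq:mu}
and the naturality of $\mu$. Its identities are those of $\cC$, and its
invertible elements are the isomorphisms $g_*(x)\to y$.

An equivariant structure on $x$ is now a family of endomorphisms $\rho_g$ of
degree $g$ with
\[
\rho_e=\id,\qquad \rho_g\rho_k=\rho_{gk},
\]
and $f$ is equivariant when $f\rho_g=\sigma_gf$. For $X=(x,\rho)$ and
$Y=(y,\sigma)$ we thus have a representation of $G$,
\[
[X,Y]:=\Hom_\cC(x,y),\qquad g\cdot f:=\sigma_gf\rho_g^{-1}.
\]

\section{The Parametrization}\label{sec:main}

A fusion subcategory $\cE\le\cC$ is \textit{$G$-invariant} if each $g_*$ maps it
to itself. The next definition is taken from \cite[Section 4]{GJ}.

\begin{definition}\label{def:triv}
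Suppose $\cE$ is $G$-invariant and $H\le G$ is normal. A \textit{trivialization}
of $H$ on $\cE$ is a family of monoidal natural isomorphisms
$\eta_h\colon h_*|_\cE\to\mathrm{Id}_\cE$, for $h\in H$, such that
$\eta^x_h\circ h_*(\eta^x_k)=\eta^x_{hk}\circ\mu^x_{h,k}$. It is
\textit{$G$-equivariant} if, for all $g\in G$, $h\in H$ and $x\in\cE$,
\begin{equation}\label{eq:equivariant}
\eta_h^{g_*(x)}
=g_*(\eta^x_{g^{-1}hg})\circ(\mu^x_{g,g^{-1}hg})^{-1}\circ\mu^x_{h,g}.
\end{equation}
\end{definition}

In our notation, a $G$-equivariant trivialization is a family of endomorphisms
$\eta^x_h$ of degree $h\in H$, for $x\in\cE$, such that
\begin{enumerate}
\item[(T1)] $\eta^x_e=\id$ and $\eta^x_h\eta^x_k=\eta^x_{hk}$;
\item[(T2)] $\eta^\one_h=\epsilon_h$ and
$\eta_h^{x\otimes y}=(\eta^x_h\otimes\eta^y_h)\circ\beta_h^{x,y}$;
\item[(T3)] $\eta^y_hu=u\,\eta^x_{g^{-1}hg}$ for every $g\in G$ and every $u$ of
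degree $g$ from $x$ to $y$.
\end{enumerate}
Indeed, (T3) for $g=e$ is naturality. If $c$ is $\id_{g_*(x)}$, viewed as a
morphism of degree $g$ from $x$ to $g_*(x)$, then (T3) for $u=c$ is
\eqref{eq:equivariant}. These two cases imply the rest, since any $u$ of degree
$g$ equals $fc$ with $f$ of degree $e$.

\begin{definition}
Given a $G$-equivariant trivialization $\eta$ of $H$ on $\cE$, we consider the
full subcategory
\[
\cD(\cE,H,\eta):=\{(x,\rho)\in\cC^G \;:\; x\in\cE
\text{ and }\rho_h=\eta^x_h\text{ for all }h\in H\}.
\]
\end{definition}

This subcategory is closed under isomorphisms, direct sums and subquotients
because $\eta_h$ is natural. By (T2) it contains the unit and is closed under
tensor products, so it is a fusion subcategory. Naturality also gives
$\eta_h^{V\otimes\one}=\id_V\otimes\epsilon_h$, whence
\begin{equation}\label{eq:intersection}
\cD(\cE,H,\eta)\cap\Rep(G)=\Rep(G/H).
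\end{equation}

We need two lemmas. The first is the construction of an induced representation.

\begin{lemma}\label{lem:induction}
Every $x\in\cE$ is a direct summand of the underlying object of some
$I(x)\in\cD(\cE,H,\eta)$.
\end{lemma}

\begin{proof}
Choose a set $T\ni e$ of representatives for $G/H$, and put
$w=\bigoplus_{t\in T}t_*(x)\in\cE$. The inclusion of $t_*(x)$ is a morphism $j_t$
of degree $t$ from $x$ to $w$. By \eqref{eq:product}, to give a morphism $u$ of
degree $g$ out of $w$ is the same as to give the morphisms $uj_t$, of degree
$gt$, for $t\in T$.

Set $j_{th}:=j_t\eta^x_h$ for $t\in T$ and $h\in H$. By (T1),
$j_{ah}=j_a\eta^x_h$ for every $a\in G$. Define an endomorphism $\rho_g$ of $w$
of degree $g$ by $\rho_gj_t=j_{gt}$ for $t\in T$. Multiplying on the right by
$\eta^x_h$ shows that $\rho_gj_a=j_{ga}$ for every $a\in G$. Hence $\rho_e=\id$
and $\rho_g\rho_k=\rho_{gk}$, so $I(x):=(w,\rho)$ is an equivariant object. For
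$h\in H$, condition (T3) gives
\[
\rho_hj_t=j_{ht}=j_t\eta^x_{t^{-1}ht}=\eta^w_hj_t,
\]
and therefore $\rho_h=\eta^w_h$.
\end{proof}

The second lemma reduces membership in a fusion subcategory to a question about
representations of $G$.

\begin{lemma}\label{lem:hom}
Let $\cD\le\cC^G$ be a fusion subcategory, $X=(x,\rho)\in\cD$ and
$Y=(y,\sigma)\in\cC^G$.
\begin{enumerate}
\item If $Y\in\cD$, then $[X,Y]\in\cD$.
\item If $[X,Y]\in\cD$ and $y$ is a direct summand of $x$, then $Y\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the evaluation morphism $[X,Y]\otimes X\to Y$, which is $f$ on the copy
$f\otimes x$ of $x$. It is equivariant because $(g\cdot f)\rho_g=\sigma_gf$. If
$y$ is a summand of $x$, it is an epimorphism, and this proves (2).

By duality, evaluation corresponds to a morphism
$m\colon[X,Y]\to Y\otimes X^*$ in $\cC^G$. Its restriction to $f\otimes\one$ is
the morphism $\one\to y\otimes x^*$ corresponding to $f$, which is nonzero if
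$f\neq0$. Since $\one$ is simple, the kernel of $m$ is $W\otimes\one$ for some
subspace $W$, and we have just seen that $W=0$. This proves (1).
\end{proof}

\begin{theorem}[{\cite[Theorem 4.8]{GJ}}]\label{thm:main}
For any action of a finite group $G$ on a fusion category $\cC$, the assignment
$(\cE,H,\eta)\mapsto\cD(\cE,H,\eta)$ is a bijection onto the set of fusion
subcategories of $\cC^G$ from the set of triples consisting of
\begin{enumerate}
\item a $G$-invariant fusion subcategory $\cE\le\cC$,
\item a normal subgroup $H\le G$,
\item a $G$-equivariant trivialization $\eta$ of $H$ on $\cE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a fusion subcategory $\cD\le\cC^G$. We must show that it comes from exactly
one triple. Let $\cE$ consist of the direct summands of the underlying objects of
$\cD$. This is a fusion subcategory, and it is $G$-invariant because
$g_*(x)\cong x$ for $(x,\rho)\in\cD$. Using Lemma \ref{lem:rep}, define $H$ by
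$\cD\cap\Rep(G)=\Rep(G/H)$. For $z\in\cE$, choose $(x,\rho)\in\cD$ and morphisms
$i\colon z\to x$ and $p\colon x\to z$ in $\cC$ with $pi=\id$, and set
\begin{equation}\label{eq:eta}
\eta^z_h:=p\rho_hi\qquad(h\in H).
\end{equation}

\emph{No other triple can give $\cD$.} Suppose $\cD=\cD(\cE',H',\eta')$. Then
$\cE'=\cE$ by Lemma \ref{lem:induction} and $H'=H$ by \eqref{eq:intersection}. By
naturality, $\eta'^{\,z}_h=p\,\eta'^{\,x}_hi=p\rho_hi=\eta^z_h$.

\emph{The family $\eta$ is a $G$-equivariant trivialization.} Let $X=(x,\rho)$
and $X'=(x',\rho')$ lie in $\cD$. By Lemma \ref{lem:hom}(1), $H$ acts trivially
on $[X,X']$. That is, $\rho'_hf=f\rho_h$ for every $h\in H$ and every
$f\colon x\to x'$ in $\cC$. Taking $f=v\rho_g^{-1}$, we obtain
\begin{equation}\label{eq:key}
\rho'_hv=v\rho_{g^{-1}hg}
\quad\text{for every $v$ of degree $g$ from $x$ to $x'$.}
\end{equation}
Now let $u$ have degree $g$ from $z$ to $z'$, where $z,z'\in\cE$, and mark the
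choices made for $z'$ with primes. By \eqref{eq:key},
\[
\eta^{z'}_hu=p'\rho'_h(i'up)i=p'(i'up)\rho_{g^{-1}hg}\,i=u\,\eta^z_{g^{-1}hg}.
\]
This is (T3). The same computation for $u=\id_z$, with two sets of choices for
$z$, shows that \eqref{eq:eta} is independent of the choices. In particular,
\begin{equation}\label{eq:restrict}
\eta^x_h=\rho_h\quad\text{whenever }(x,\rho)\in\cD,
\end{equation}
and so $\eta^\one_h=\epsilon_h$. Computing $\eta_h^{z\otimes z'}$ with
$X\otimes X'$, $i\otimes i'$ and $p\otimes p'$ gives the rest of (T2), by the
naturality of $\beta_h$. Finally $\eta^z_e=\id$, and \eqref{eq:key} for $v=ip$
gives
\[
\eta^z_h\eta^z_k=p\rho_h(ip)\rho_ki=p(ip)\rho_{hk}i=\eta^z_{hk},
\]
which is (T1).

\emph{The triple gives $\cD$.} We have $\cD\le\cD(\cE,H,\eta)$ by
\eqref{eq:restrict}. Conversely, let $Y=(y,\sigma)\in\cD(\cE,H,\eta)$, and choose
$X=(x,\rho)\in\cD$ such that $y$ is a summand of $x$. For $f\in[X,Y]$ and
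$h\in H$,
\[
\sigma_hf=\eta^y_hf=f\eta^x_h=f\rho_h .
\]
Thus $[X,Y]\in\Rep(G/H)\le\cD$, and $Y\in\cD$ by Lemma \ref{lem:hom}(2).
\end{proof}

This is the same bijection as in \cite{GJ}. The subcategory constructed there
consists of the objects of $\cC^G$ whose restriction to $H$ lies in
$\{(x,\eta^x):x\in\cE\}\le\cC^H$, and that is $\cD(\cE,H,\eta)$. We also recover
\cite[Corollary 4.9]{GJ}.

\begin{corollary}
For triples $(\cE,H,\eta)$ and $(\cF,K,\nu)$ as in Theorem \ref{thm:main}, the
following hold.
\begin{enumerate}
\item The inclusion $\cD(\cE,H,\eta)\le\cD(\cF,K,\nu)$ holds exactly when
$\cE\le\cF$, $K\le H$, and $\eta^x_k=\nu^x_k$ for all $x\in\cE$ and $k\in K$.
\item $\FPdim\cD(\cE,H,\eta)=[G:H]\FPdim\cE$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions in (1) are sufficient by definition. They are necessary by Lemma
\ref{lem:induction}, \eqref{eq:intersection} and \eqref{eq:eta}, respectively.

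For (2), let $x\in\cE$ and $Y=(y,\sigma)\in\cD(\cE,H,\eta)$, and keep the
notation of Lemma \ref{lem:induction}. Given $f\colon x\to y$, define
$\phi\colon w\to y$ by $\phi j_t=\sigma_tf$ for $t\in T$. Since
$f\eta^x_h=\sigma_hf$, we have $\phi j_a=\sigma_af$ for all $a\in G$, so $\phi$
is equivariant. It is the only equivariant morphism with $\phi j_e=f$, because
$j_t=\rho_tj_e$. Hence $\Hom_{\cC^G}(I(x),Y)\cong\Hom_\cC(x,y)$.

Write $d$ for the Frobenius--Perron dimension of an object, which tensor functors
between fusion categories preserve \cite[Section 4.5]{EGNO}. Summing over the
simple objects $Y$ of $\cD(\cE,H,\eta)$ and $x$ of $\cE$, we get
\begin{align*}
\sum_Yd(Y)^2&=\sum_{Y,x}d(Y)\,d(x)\dim\Hom_\cC(x,y)\\
&=\sum_xd(x)\,d(I(x))=[G:H]\sum_xd(x)^2. \qedhere
\end{align*}
\end{proof}

\section{Non-semisimple tensor categories}\label{sec:tensor}

Now let $\cC$ be a tensor category in the sense of \cite[Section 4.1]{EGNO}, over
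an algebraically closed field of any characteristic. Thus $\cC$ is abelian and
rigid, objects have finite length, Hom spaces are finite-dimensional, and $\one$
is simple. A \textit{tensor subcategory} is a full replete subcategory that
contains $\one$ and is closed under direct sums, subquotients, tensor products,
and left and right duals. The group $G$ is still finite.

\begin{theorem}
Theorem \ref{thm:main} holds for $\cC$, with tensor subcategories in place of
fusion subcategories.
\end{theorem}

\begin{proof}
The proofs of Lemmas \ref{lem:rep}, \ref{lem:induction} and \ref{lem:hom} and of
Theorem \ref{thm:main} apply as written, once we check two closure properties.

\emph{The category $\cD(\cE,H,\eta)$ is closed under duals.} Let $(x,\rho)$
belong to it, with left dual $(x^*,\sigma)$ and pairing
$\ev\colon x^*\otimes x\to\one$. For $h\in H$, the equation
\[
\ev\circ(s\otimes\rho_h)\circ\beta_h^{x^*,x}=\epsilon_h\circ h_*(\ev)
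\]
has at most one solution $s\colon h_*(x^*)\to x^*$, since $\rho_h$ is invertible.
It is solved by $\sigma_h$ because $\ev$ is equivariant, and by $\eta_h^{x^*}$
because $\eta_h$ is natural and monoidal. So $\sigma_h=\eta_h^{x^*}$. Right duals
are treated in the same way.

\emph{The category $\cE$ of summands of underlying objects of $\cD$ is a tensor
subcategory.} Only closure under subquotients needs proof. Let $X=(x,\rho)$ and
$Y=(y,\sigma)$ lie in $\cD$, and let $f\in[X,Y]$. By Lemma \ref{lem:hom}(1), $H$
fixes $f$. If $A\in\cD$ is the permutation representation on $G/H$, then
\[
\bigoplus_{aH\in G/H}a\cdot f\;\colon\;A\otimes X\to A\otimes Y
\]
is equivariant. Its kernel and cokernel lie in $\cD$, and their underlying
objects have the kernel and cokernel of $f$ as summands. Every morphism of $\cE$
extends by zero to such an $f$, so $\cE$ is closed under kernels and cokernels.

If $s$ is a simple subobject of $x$, the images of the subobjects $g_*(s)$ under
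the maps $\rho_g$ add up to an equivariant subobject of $X$. It is semisimple in
$\cC$, so it has $s$ as a summand. Thus $\cE$ contains the simple subobjects of
its objects.

Finally, let $z$ be a nonzero subobject of some $w\in\cE$, and choose a simple
subobject $s$ of $z$. Then $s\in\cE$, and so $w/s\in\cE$. By induction on the
length of $z$, we have $w/z\cong(w/s)/(z/s)\in\cE$. It follows that
$z=\ker(w\to w/z)$ lies in $\cE$ as well.
\end{proof}

\end{document}
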